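# Rectangular Partitions of a Rectilinear Polygon with Minimum Stabbing Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to partition a rectilinear polygon $P$ with $n$ vertices and no holes into rectangles so as to minimize the stabbing number, the largest number of rectangles met by an axis-parallel segment inside $P$. In a conforming partition, every corner of every rectangle lies on the boundary of $P$. We give an $O(n^3\log n)$-time algorithm using $O(n^2)$ space that computes an optimal conforming partition. For arbitrary partitions, we prove that the decision problem is NP-complete. The complexity of both problems was open for polygons without holes. The best polynomial-time algorithms had approximation ratios 2 and 3, respectively, and the known hardness proofs need holes.

## 1 Introduction

A decomposition of a polygon into simple cells can serve as a data structure. To answer a ray shooting query, one locates the origin of the ray and walks from cell to cell until the boundary is reached [3, 6]. The cost of the walk depends on how many cells a segment can meet, so this number should be small.

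We consider a rectilinear polygon $P$ without holes and its partitions into axis-aligned rectangles. The *stabbing number* of a partition is the maximum, over all axis-parallel segments in the interior of $P$, of the number of rectangles whose interiors the segment meets. We minimize it over two classes of partitions. In an *arbitrary* partition, the rectangles are unrestricted. In a *conforming* partition, all their corners must lie on the boundary of $P$.

### 1.1 Previous works

De Berg and van Kreveld [3] showed that stabbing number $O(\log n)$ is always achievable with arbitrary partitions, and that this is tight in the worst case. Abam, Aronov, de Berg and Khosravi [1] computed optimal partitions of histograms in polynomial time and derived a 3-approximation for all polygons without holes. They left open whether the problem is NP-hard.

For conforming partitions, Durocher and Mehrabi [5] gave an exact algorithm for histograms, a 2-approximation by linear programming, and an NP-hardness proof for polygons with holes. Piva and de Souza [9] showed that their rounding does not give a 2-approximation for arbitrary partitions. Biedl, Durocher, Mondal, Nishat and Rivier [4] proved hardness with holes already for stabbing number 4. For polygons in general position without holes, they gave a fixed-parameter algorithm parameterized by the stabbing number. To our knowledge, neither a polynomial-time algorithm nor a hardness proof was known for either class of partitions when there are no holes.

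### 1.2 Our results

We settle both questions. An optimal conforming partition can be computed in $O(n^3\log n)$ time and $O(n^2)$ space, without any general position assumption (Theorem 1). For arbitrary partitions, the decision problem is NP-complete (Theorem 2).

**Sketches of our proofs.** Our algorithm starts from the method that Kim, Lee and Ahn [7], following Lingas et al. [8], use to minimize the total length of a partition. It removes one rectangle at a time, so that each remaining subpolygon is separated from the rest by at most two cuts.

In a conforming partition, a single cut separates each subpolygon. We show that one partition of the subpolygon is best for all segments crossing that cut simultaneously. A dynamic program therefore needs only one solution per cut.

With two cuts there is no such best solution. We show that the undominated partitions of a staircase are described by binary search trees. We then arrange staircases along a spiral, so that the trees of consecutive staircases constrain each other, and use the trees to evaluate a planar formula.

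Section 2 introduces notation, and Section 3 reviews the earlier method. Section 4 presents the algorithm, Section 5 the hardness proof, and Section 6 some open problems.

## 2 Preliminaries

We write $\partial P$ for the boundary of $P$. The lines supporting the edges of $P$ form the *canonical grid*, which has $O(n)$ rows and columns.

**Chords and loads.** A *chord* is a maximal open axis-parallel segment in the interior of $P$. Given a partition $\Pi$, a chord is *generic* if its supporting line contains no side of a rectangle of $\Pi$. A *crossing* of a generic chord is a point of it that lies on a side of a rectangle. Its *load* is its number of crossings. The load of $\Pi$ is the maximum load of a generic chord.

A segment in the interior of $P$ can be shifted slightly without losing any rectangle it meets. Hence the stabbing number of $\Pi$ is its load plus one. We work with loads throughout.

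**Restrictions.** A chord that enters a rectangle traverses it. So if disjoint chords divide $P$ into pieces, cutting the rectangles of $\Pi$ along them gives a rectangular partition of each piece. We call it the *restriction* of $\Pi$ to that piece. It counts only crossings interior to the piece.

**Lemma 1.** *Some arbitrary partition of minimum load has all its sides on the canonical grid.*

*Proof.* Let $\Pi$ be optimal, and let $\delta>0$ be smaller than every positive difference between coordinates of its sides. In each grid cell of $P$, take the sample point at offset $(-\delta,-\delta)$ from the top-right corner. Give the cell to the rectangle containing this point. The cells given to one rectangle, if any, form a rectangle. A generic chord meets a new rectangle only if the parallel chord through the sample points of the same cells meets the original one. Thus the load does not increase. ∎

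## 3 The previous method for rectangular partitions

The algorithms of [7, 8] work on *1-cut* and *2-cut subpolygons*, which are bounded by a part of $\partial P$ and by one or two interior segments. A *uni-rectangle partition* of such a subpolygon removes one rectangle, specified by two opposite corners, and leaves subpolygons of the same kinds. Kim et al. [7] bound the running time by counting the corner pairs that can occur.

Length is additive, so these algorithms store one number for each subpolygon. For stabbing numbers, a chord may pass from one subpolygon into another. A partial solution must then be described by a vector with one entry for each row or column leaving the subpolygon. There can be exponentially many such vectors, and the question is how many of them must be kept.

## 4 Conforming partition algorithm

A chord is *reflex* if one of its endpoints is a reflex vertex of $P$. There are $O(n)$ reflex chords.

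**Lemma 2.** *Some optimal conforming partition is obtained by cutting $P$ along pairwise disjoint reflex chords. Conversely, every rectangular partition obtained in this way is conforming.*

*Proof.* A conforming partition has no corner in the interior of $P$, so its cuts are pairwise disjoint chords. If a cut is not reflex, both its endpoints are interior to edges perpendicular to it. It is then a full side of both adjacent rectangles, and merging them increases no load. For the converse, every corner is a vertex of $P$ or an endpoint of a chord. ∎

We fix an integer $K$ and decide whether load at most $K$ is achievable.

### 4.1 Profiles of 1-cut subpolygons

Fix a convex vertex $o$ of $P$. A reflex chord $c$ divides $P$ into two subpolygons. Let $P_c$ be the one not containing $o$. A rectangular partition of $P_c$ is *feasible* if its cuts are pairwise disjoint reflex chords of $P$ and its load, as a partition of the polygon $P_c$, is at most $K$. In particular, no cut ends at a point of the open segment $c$.

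Suppose that $c$ is vertical. The *profile* of a feasible partition assigns to each row that $c$ passes through the load of a horizontal chord of $P_c$ starting from $c$ in that row. For horizontal $c$, we use columns.

**Lemma 3.** *If $P_c$ has a feasible partition, then it has one whose profile is pointwise at most the profile of every feasible partition.*

*Proof.* We use induction on the area of $P_c$. By symmetry, let $c=\{x_0\}\times I$ for an open interval $I$, with $P_c$ locally to its left. Let $Q=(x_1,x_0)\times I$ be the widest open rectangle of this form in the interior of $P$. Its left side $\{x_1\}\times I$ contains a point of $\partial P$. Let $c_1,\dots,c_r$, with $r\ge0$, be the vertical chords that meet this side.

Each $c_i$ has an endpoint $v$ on $\{x_1\}\times I$. The interior of $P$ contains $c_i$ and all points near $v$ that are strictly to its right. Hence $v$ is a reflex vertex. Its two chords are $c_i$ and a horizontal chord that passes through $Q$ and crosses $c$. Every rectangular partition has a cut at $v$, and the horizontal chord is not allowed. Thus **every feasible partition contains all of $c_1,\dots,c_r$.**

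The subpolygons $P_{c_i}$ lie on the sides of these chords facing away from $Q$. They have disjoint interiors and are smaller than $P_c$. By induction, each has a feasible partition with a least profile $\pi_i$.

For a feasible partition $\Pi$ of $P_c$, let $\nu(\Pi)$ be the number of cuts meeting $Q$. These cuts are vertical, since a horizontal chord meeting $Q$ crosses $c$. Each of them spans the height of $Q$. Therefore the profile of $\Pi$ in a row $y$ is

- equal to $\nu(\Pi)$, if the left side of $Q$ lies on $\partial P$ in that row;
- at least $\nu(\Pi)+1+\pi_i(y)$, if it lies on $c_i$.

Choose $\Pi$ with $\nu(\Pi)$ minimum, and replace its part in each $P_{c_i}$ by a partition with profile $\pi_i$. No chord crossing $c_i$ gains load, and the other chords in $P_{c_i}$ have load at most $K$. The result is feasible and attains the above bounds in every row. ∎

### 4.2 Counting candidate rectangles

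A rectangle $R\subseteq P$ is a *candidate* if its corners lie on $\partial P$ and its boundary is covered by $\partial P$ and reflex chords. Every rectangle of a partition as in Lemma 2 is a candidate.

The chords on $\partial R$ divide $P$ into $R$ and one piece for each chord. If $o\notin R$, exactly one of these chords separates $R$ from $o$. We call it the *parent* of $R$, and the others its *children*. If $o\in R$, all of them are children. For each child $d$, the piece behind $d$ is $P_d$. Thus $R$ defines a uni-rectangle partition into $R$ and 1-cut subpolygons.

**Lemma 4.** *There are $O(n^2)$ candidates. They can be listed with their parents in $O(n^3)$ time and $O(n^2)$ space. The children of a given candidate can be found in $O(n)$ time.*

*Proof.* Each corner of a candidate is a vertex of $P$ or an endpoint of a reflex chord. This leaves $O(n)$ points, and hence $O(n^2)$ pairs of opposite corners.

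In $O(n^2)$ time, we mark the grid vertices and edges on $\partial P$, label the grid edges on each reflex chord $c$, and record the side of $c$ on which $P_c$ lies. Since $P$ has no holes, it contains $R$ whenever it contains $\partial R$. A walk along the $O(n)$ grid edges of $\partial R$ therefore tests whether $R$ is a candidate and finds its parent and children. ∎

### 4.3 The recurrence

We process the reflex chords $c$ in order of increasing area of $P_c$. We either mark $c$ infeasible or store one candidate and one profile $\pi_c$.

For each candidate $R$ with parent $c$ and no infeasible child, consider the partition consisting of $R$ and the stored partitions of its children. A chord of $P_c$ that misses $R$ lies in one $P_d$ and has load at most $K$. A chord that passes through $R$ in a row or column $y$ has load equal to the sum of two terms, one for each side of $R$ that it reaches. The term is $1+\pi_d(y)$ if it leaves through a child $d$, and $0$ otherwise.

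We accept $R$ if all these $O(n)$ loads are at most $K$. The loads of the chords starting from $c$ form its profile. Among the accepted candidates, we store one whose profile has the smallest sum. If none is accepted, we mark $c$ infeasible.

**Lemma 5.** *The chord $c$ is marked infeasible exactly when $P_c$ has no feasible partition. Otherwise, $\pi_c$ is the least profile.*

*Proof.* Every accepted candidate gives a feasible partition. Conversely, take a feasible partition with the least profile, which exists by Lemma 3. A single rectangle $R$ of it is adjacent to $c$, and $R$ is a candidate with parent $c$. The restrictions to its children are feasible. By induction, replacing them with the stored partitions increases no load of a chord through $R$. So $R$ is accepted and has the least profile. Any different profile has a larger sum. ∎

Finally, we apply the same acceptance test to the candidates containing $o$. By the same replacement argument, one is accepted exactly when $P$ has a conforming partition of load at most $K$. The partition is recovered from the stored candidates.

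Each candidate is tested once, in $O(n)$ time, and the profiles occupy $O(n^2)$ space. Cutting along all horizontal reflex chords gives load at most $n$. Binary search on $K$ now yields our first main result.

**Theorem 1.** *A conforming partition with minimum stabbing number of a rectilinear polygon with $n$ vertices and no holes can be computed in $O(n^3\log n)$ time using $O(n^2)$ space.*

## 5 Arbitrary partitions

**Problem statement.** $\mathsf{STAB}(P,k)$: given a rectilinear polygon $P$ without holes and an integer $k$, decide whether $P$ has a rectangular partition with stabbing number at most $k$.

By Lemma 1, $\mathsf{STAB}$ is in NP. We prove hardness through an intermediate problem on binary search trees.

### 5.1 Staircases and trees

Let $0=x_0<x_1<\dots<x_m$ and $y_1>\dots>y_m>y_{m+1}=0$. The polygon
$$S=\bigcup_{j=1}^m[0,x_j]\times[0,y_j]$$
is a *staircase* with *steps* $1,\dots,m$. Its two edges on the axes are its *legs*. Step $j$ has *corner* $(x_j,y_j)$, *row* $y_{j+1}<y<y_j$, and *column* $x_{j-1}<x<x_j$.

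Removing $[0,x_r]\times[0,y_r]$ is a uni-rectangle partition of $S$. It leaves a staircase with steps $j<r$ above the rectangle, and one with steps $j>r$ to its right. Recursively, every binary search tree $T$ on the steps defines a partition $\Pi_T$. This is the classical correspondence between staircase tilings and binary trees.

Let $a_T(j)$ and $b_T(j)$ be the numbers of ancestors of $j$ that are smaller and larger than $j$, respectively. They count the right and left moves on the path from the root to $j$. In $\Pi_T$, horizontal chords in row $j$ have load $a_T(j)$, and vertical chords in column $j$ have load $b_T(j)$.

The next lemma shows that the 2-cut recursion loses nothing on any chord. It is similar in purpose to the normalization of histogram partitions in [1].

**Lemma 6.** *For every rectangular partition $\Pi$ of $S$, there is a tree $T$ such that, for every $j$, all generic horizontal chords in row $j$ have load at least $a_T(j)$, and all generic vertical chords in column $j$ have load at least $b_T(j)$.*

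*Proof.* We use induction on $m$, the case $m\le1$ being trivial. Consider two conditions on an index $r$.

1. Every generic vertical chord in a column $j<r$ has a crossing with $y\le y_r$.
2. Every generic horizontal chord in a row $j>r$ has a crossing with $x\le x_r$.

Let $r$ be the largest index satisfying condition 1, which holds for $r=1$. Suppose that condition 2 fails. Then $r<m$, and some horizontal chord below $y_{r+1}$ stays in one rectangle from the vertical leg to beyond $x_r$. Since $r+1$ violates condition 1, some vertical chord left of $x_r$ stays in one rectangle from the horizontal leg to above $y_{r+1}$.

These two portions intersect, so they lie in the same rectangle. Its top-right corner has $x>x_r$ and $y>y_{r+1}$, and is therefore outside $S$. This contradiction proves condition 2.

Make $r$ the root, and apply induction to the restrictions of $\Pi$ to the two remaining staircases. The crossings given by conditions 1 and 2 are not interior to those staircases. They account for the additional ancestor $r$. ∎

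We will use two elementary facts. The steps with $a_T=0$ form the left spine of $T$, so $b_T$ of the first step equals the number of other steps with $a_T=0$. A step with $b_T=0$ lies on the right spine and is an ancestor of every larger step.

### 5.2 Gadgets

Fix a load bound $K\ge1$. Our gadgets use up a prescribed amount of load on selected chords, in the spirit of the forcing gadgets of [4].

**Bars.** Identify a node of a binary tree with the word of left and right moves leading to it. Let $T^*$ consist of all words with at most $K$ moves of each kind. It has $m^*<2^{2K+1}$ nodes, and its first node has $b_{T^*}=K$.

A *bar* consists of a rectangular *body* $[0,w]\times[-H,0]$ and a *crown*. The crown is a staircase with $m^*$ steps and $x_r=w$, where $r$ is the root of $T^*$. We also use rotated and reflected bars. Other pieces are attached only to the lower parts of the two vertical sides of the body. The rest of the boundary of the bar lies on $\partial P$.

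The *standard partition* of a bar is $\Pi_{T^*}$, with the root rectangle extended over the body. Its load is at most $K$.

**Lemma 7.** *If a partition of $P$ has load at most $K$, then for each bar some rectangle spans the height of the body and lies within its $x$-range.*

*Proof.* Apply Lemma 6 to the restriction to the crown. The resulting tree has $m^*$ nodes, all with $a,b\le K$, so it is $T^*$. A generic vertical chord in the first column thus has $K$ crossings interior to the crown, and hence no others. Its part in the body lies in one rectangle. This rectangle cannot extend sideways beyond the body, since the upper parts of the body's sides lie on $\partial P$. ∎

**Pads.** A *pad of length* $\tau\ge1$ consists of a tunnel $[0,\tau]\times[0,1]$ together with a bar for every odd $i\le\tau$. This bar has body $[i-1,i]\times[0,2]$, and its crown lies in $[i-1,i+\frac12]\times[2,3]$. The *door* of the pad is $\{0\}\times[0,1]$.

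We attach a small copy of a pad to a step by identifying the door with the top part of the step's vertical edge. The first bar then rises outside the corner of the step. Pads for vertical chords are obtained by exchanging the coordinates.

In a partition of load at most $K$, every generic chord through the door has at least $\tau$ crossings in the closed pad. Indeed, each of the $\lceil\tau/2\rceil$ bars supplies two crossings by Lemma 7, and these are all distinct. The only exception is the far side of the last bar when $\tau$ is odd.

Conversely, use the standard partitions of the bars and leave the remaining unit squares whole. A chord through the door then has exactly $\tau$ crossings in the pad, including the door.

### 5.3 Tree systems

A *tree system* has *rooms* $X_1,\dots,X_L$, each a nonempty ordered set of steps, and *links* $0,\dots,L$. The links are alternately horizontal and vertical. An inner link $i$ joins $X_i$ and $X_{i+1}$. The end links $0$ and $L$ touch only $X_1$ and $X_L$, respectively.

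Given a binary search tree for each room, the *load of a step* on a horizontal link is its $a$-value, and on a vertical link its $b$-value. A *constraint* on an inner link pairs a step from each of its rooms and bounds the sum of their loads by an integer *budget* $\beta\ge0$. A constraint on an end link bounds the load of one step. We require the following.

- The pairs on a link preserve order: there are no pairs $(s,t)$ and $(s',t')$ with $s<s'$ and $t>t'$.
- Each inner link has one of its rooms as its *host*, and no room hosts both its links.
- Each step of the host, and each step on an end link, occurs in at most one constraint of that link.

A *solution* is a choice of trees satisfying all constraints. Its *height* is the largest number of ancestors of a step.

**Lemma 8.** *Consider a tree system with budgets at most $2\Delta$, and let $K=2\Delta+3$. In time polynomial in $2^\Delta$ and the size of the system, we can construct a rectilinear polygon $P$ without holes such that:*

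1. *if the system has a solution of height at most $\Delta$, then $P$ has a partition of load at most $K$;*
2. *if $P$ has a partition of load at most $K$, then the system has a solution.*

*Proof.* Take a rectilinear spiral $g_0g_1\cdots g_{L+1}$ that turns left at every inner vertex. Its edge $g_ig_{i+1}$ has length $10(i+1)$ and is horizontal exactly when link $i$ is. Edges with no common vertex are at distance at least 20.

On the right-hand side of $g_ig_{i+1}$, erect a bar having this edge as the bottom of its body. We call it the *corridor* of link $i$. Its body has height 2. Its crown has height 1 and overhangs the body by at most 1.

For $1\le i\le L$, the two corridor bodies at $g_i$ leave a free quadrant on the outside of the turn. Choose horizontal and vertical coordinates with origin $g_i$ that are positive in this quadrant. In its unit square, place a staircase with steps $X_i$, whose legs lie on the two corridors.

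The two rooms of a horizontal link measure $y$ from the same edge of the spiral, so their rows appear in the same order. Space the rows of the non-host room evenly. Then choose the heights of the host's corners so that each constrained corner lies strictly inside the row of its partner. This is possible because the pairs preserve order. Vertical links determine the $x$-coordinates in the same way. Each room has one link of each kind, so these choices do not interfere.

For an end link, space the rows or columns evenly. For each of its constraints, attach a small rectangle to the free end of the corridor, within the row or column of the constrained step. Regard this rectangle as a host staircase with one step, whose load is 0.

Finally, for each constraint with budget $\beta$, attach a pad of length $K-2-\beta\ge1$ to its host step, with the door perpendicular to the link. No step receives two pads. An inverse-polynomial scale keeps the pads clear of the other pieces and puts each door within the rows or columns of both steps of its constraint. The pieces are glued along chords in a tree pattern, so their union $P$ is a simple polygon. Each pad has $O(K2^{2K})$ vertices, which gives the stated construction time.

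For statement 1, partition each room according to its tree, and partition the bars and pads as in Section 5.2. A generic chord that does not run lengthwise through a corridor stays in one bar, one tunnel square, or one small rectangle. Its load is at most $K$. A lengthwise chord that enters no pad has load at most $2\Delta+2$. Any other lengthwise chord enters exactly one pad and passes through the steps of that pad's constraint. Its load is at most $\beta+2+(K-2-\beta)=K$.

For statement 2, apply Lemma 6 to the restriction to each room. For a constraint with budget $\beta$, take a generic chord through its door. It has at least two crossings in the closed corridor, by Lemma 7, and at least $K-2-\beta$ in the closed pad. At most $\beta$ crossings remain for the interiors of the rooms. By Lemma 6, the trees satisfy the constraint. ∎

### 5.4 From formulas to tree systems

We reduce from *planar monotone rectilinear 3-SAT*, which de Berg and Khosravi [2] proved NP-complete. An instance is a formula with at most three literals per clause, given with a crossing-free drawing. Variables are disjoint segments on a horizontal line. Each clause is a horizontal segment joined to its variables by vertical *connectors*. Clauses above the line have only positive literals, and clauses below it have only negative literals. By repeatedly eliminating pure variables, we may assume that every variable occurs on both sides.

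**Register programs.** Give each variable a block of consecutive Boolean registers, in left-to-right order. The size of the block is the larger of its numbers of positive and negative connectors. The first register of a block is its *head*. Append at least two spare registers, so that the total number is $N=2^h$ and is linear in the size of the formula.

We write one program for the positive clauses and one for the negative clauses. Initially, each head holds the value of the corresponding literal, and all other registers hold 0. There are two operations:

- $\mathsf{mix}(j)$ replaces both $w_j$ and $w_{j+1}$ by $w_j\vee w_{j+1}$;
- $\mathsf{test}(j)$ requires $w_j=1$, and then sets $w_j=0$.

A forward and a backward sweep of mixes replace all registers of an interval by their disjunction.

If a variable has $d$ connectors on the side in question, assign them in order to the first $d$ registers of its block. The program first sweeps each such interval. It then processes the clauses by increasing distance from the line. For each clause, it sweeps the interval from its first to its last connector and tests every register of that interval.

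**Lemma 9.** *All tests in both programs succeed exactly when the assignment satisfies the formula.*

*Proof.* Before a clause is processed, the connectors of unprocessed clauses hold their literals, and all other registers hold 0. Since the drawing has no crossings, every connector in the interval of the clause belongs to it or to a clause closer to the line. So the sweep computes the value of the clause. If this value is 1, the tests succeed and restore the invariant. ∎

Write each program as $O(N^2)$ *rounds* $(j,J)$, each consisting of $\mathsf{mix}(j)$ followed by tests on a possibly empty set $J$. Mixing two spare registers supplies a dummy operation where needed.

**Skeletons.** Introduce *separators* $u_1<\dots<u_{N-1}$, and let $\Sigma$ be the perfect binary search tree on them. Its $N$ empty child positions, called *gaps*, correspond to the registers. The separator $u_j$ lies between gaps $j$ and $j+1$.

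Let $Y$ and $Z$ be the left and right subtrees of $u_j$. Obtain $\Sigma_j$ by deleting $u_j$, putting $Y$ in its place, and making $Z$ the right subtree of the last node of $Y$. If $u_j$ is a leaf, just delete it. In $\Sigma_j$, gaps $j$ and $j+1$ form one *merged gap*. Every gap has at most $2h$ ancestors.

Each room has a *skeleton*, either $\Sigma$ or some $\Sigma_j$. Its steps are the separators of its skeleton and at most five *local steps* in each gap. A tree for the room is *regular* if every separator has the same ancestors as in the skeleton. In a regular tree, the local steps of a gap form a subtree hanging at that gap.

The *base load* of a step is the part of its load contributed by separators in a regular tree. It depends only on the skeleton. The *relative load* is the actual load minus the base load. We specify each constraint by its *slack*, the upper bound on the sum of the relative loads. Its budget is the slack plus the base loads.

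**Rooms.** Each program gives a sequence of rooms
$$D_0,\ A_1,B_1,C_1,D_1,\ A_2,B_2,C_2,D_2,\ \dots$$
with four rooms for each round. For a round $(j,J)$, rooms $A$ and $B$ have skeleton $\Sigma_j$. All rooms $C$ and $D$ have skeleton $\Sigma$. The links entering $A$ and $C$ are horizontal, and those entering $B$ and $D$ are vertical.

We join the two rooms $D_0$ by a vertical *middle link*, so that the two sequences extend in opposite directions. Each sequence finishes with a horizontal end link.

The gaps contain the following local steps.

- Every unmerged gap contains a *relay*, with an input step $p$ and an output step $q$. Their order is $q<p$ in rooms $A,C$, and $p<q$ in rooms $B,D$.
- The merged gap of $A$ contains steps $q<p_1<z<p_2$.
- The merged gap of $B$ contains steps $p'_1<q'_1<z'<p'_2<q'_2$.

In a regular tree, the *value* of a relay is the relative load of its input on the entering link. For $D_0$, the entering link is the middle link. Inspecting the two trees on two steps shows that the value is 0 or 1, and that the relative load of the output on the leaving link is one minus the value.

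**Constraints.** On every inner link, a separator present in both rooms is paired with itself, with slack 0. On each end link, every separator has a constraint with slack 0.

On the middle link, the inputs of the two relays of each register are paired. The slack is 1 for heads and 0 for other registers.

On every other inner link, if a register has a relay in both rooms, the earlier output is paired with the later input. The slack is 1, except that it is 0 on the link from $C$ to $D$ for registers in $J$. The remaining constraints of round $(j,J)$ are as follows.

| Link | Earlier room | Later room | Slack |
|---|---|---|---|
| $D$ to $A$ | output of relay $j$ | $p_1$ | 1 |
| | $u_j$ | $z$ | 0 |
| | output of relay $j+1$ | $p_2$ | 1 |
| $A$ to $B$ | $q$ | $p'_1$ | 4 |
| | $q$ | $p'_2$ | 3 |
| $B$ to $C$ | $q'_1$ | input of relay $j$ | 1 |
| | $z'$ | $u_j$ | 0 |
| | $q'_2$ | input of relay $j+1$ | 2 |

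The later room hosts each link, and either room $D_0$ hosts the middle link. All pairs preserve order, and no host step is used twice on a link. We have thus defined a tree system. With $\Delta=2h+4$, all budgets are at most $2\Delta$, and regular trees have height at most $\Delta$.

**Lemma 10.** *In every solution, all trees are regular.*

*Proof.* Call a separator *placed* in a room if it has the same ancestors in the tree as in the skeleton. If all skeleton ancestors of a separator $v$ are placed, they are also ancestors of $v$ in the tree. Both relative loads of $v$ are then nonnegative, and $v$ is placed if both are 0.

We show that every separator is placed in every room containing it, by induction along the preorder of $\Sigma$. In $\Sigma$ and in every $\Sigma_j$, all ancestors of a separator precede it in this order. So when we reach $v$, its relative loads are nonnegative in every room containing it.

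In each such room, $v$ has a constraint of slack 0 on both links. It suffices to show that its partner, if there is one, has nonnegative relative load. This is already known when the partner is $v$ itself. Otherwise $v=u_j$, the link is horizontal, and the partner is $z$ or $z'$ in one of two consecutive rooms $A,B$ with skeleton $\Sigma_j$.

In both $A$ and $B$, the $\Sigma$-ancestors of $u_j$ are placed. Below them, each tree has a subtree $U$ consisting of $Y$, $Z$ and the local steps in their gaps. If $u_j$ is a leaf, $U$ consists of the merged gap alone. The base $a$-load of the partner counts the $\Sigma$-ancestors of $u_j$ smaller than $u_j$, together with the right spine of $Y$.

Let $y$ be a node of that spine. Its base $b$-load in $\Sigma_j$ comes entirely from $\Sigma$-ancestors of $u_j$, which are placed. Its relative $b$-load is therefore nonnegative in both $A$ and $B$. The vertical link between these rooms pairs $y$ with itself with slack 0, so both relative loads are 0.

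Thus $y$ has no larger ancestor within $U$. It lies on the right spine of $U$, and is an ancestor of every larger step of $U$, including the partner. Every separator counted in the partner's base $a$-load is therefore an actual ancestor. Its relative load is nonnegative, as required. ∎

**Lemma 11.** *If the system has a solution, the formula is satisfiable. If the formula is satisfiable, the system has a solution of height at most $\Delta$.*

*Proof.* All loads in this proof are relative loads. In a regular tree, they are the loads within the local subtrees.

Consider a solution, which is regular by Lemma 10. Set a variable to true exactly when its head relay has value 1 in the positive room $D_0$. The middle link ensures that, in both rooms $D_0$, each relay value is at most the initial value of its register. We show that this inequality persists in the rooms $D$ and that all tests succeed.

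A relay of value 0 has output load 1, so it forces the next relay on its register to have value 0. Suppose that relays $j$ and $j+1$ both have value 0 before a round $(j,J)$. In room $A$, we then have
$$a(p_1)=a(z)=a(p_2)=0,$$
and hence $b(q)=3$. In room $B$, this forces $b(p'_1)\le1$ and $b(p'_2)=0$.

We also have $a(z')=0$. So the left spine of the local tree consists exactly of $z'$ and $p'_1$. The root is $z'$, and $q'_1$ is the right child of $p'_1$. Since $b(p'_2)=0$, the step $q'_2$ is the right child of $p'_2$. Thus $a(q'_1)=1$ and $a(q'_2)=2$, which forces relays $j$ and $j+1$ in $C$ to have value 0.

Consequently, every relay value in $C$ is at most its register value after the mix. For a tested register, slack 0 forces value 1 in $C$ and value 0 in $D$. The test succeeds and the inequality is preserved. By Lemma 9, the formula is satisfied.

Conversely, take a satisfying assignment. Use regular trees, and give each relay the current value of its register. In a round $(j,J)$, let $\omega=w_j\vee w_{j+1}$ before the mix. Choose the local tree in $A$ as follows.

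- If $\omega=0$, put all four steps on the left spine.
- If $w_j=1$, make $p_1$ the right child of $q$, and put the other three steps on the left spine.
- If $w_j=0$ and $w_{j+1}=1$, make $p_2$ the right child of $z$, and put the other three steps on the left spine.

In all cases,
$$a(p_1)\le w_j,\qquad a(z)=0,\qquad a(p_2)\le w_{j+1},\qquad b(q)=3-\omega.$$

In $B$, make $z'$ the root. Its children are $p'_1,p'_2$ if $\omega=0$, and $q'_1,q'_2$ if $\omega=1$. Then $a(z')=0$ and
$$b(p'_1)=1+\omega,\qquad b(p'_2)=\omega,\qquad a(q'_1)=1-\omega,\qquad a(q'_2)=2-\omega.$$

These values satisfy every row of the table. The relay constraints hold because all tests succeed. The middle constraints hold because opposite heads have complementary values and the other registers start at 0. ∎

The system has $O(N^3)$ steps, and $2^\Delta=O(N^2)$. So Lemma 8 constructs a polygon $P$ in polynomial time. By Lemmas 8 and 11, the formula is satisfiable exactly when $P$ has a partition with stabbing number at most $K+1=4h+12$. Replacing the coordinates by their ranks does not change the answer. We obtain our second main result.

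**Theorem 2.** *$\mathsf{STAB}$ is NP-complete. It remains so when the coordinates are integers between $1$ and $n$ and $k=O(\log n)$.*

## 6 Conclusion and open problems

For rectilinear polygons without holes, the minimum stabbing number can be computed in polynomial time over conforming partitions, and it is NP-hard to compute over arbitrary partitions. Two questions about arbitrary partitions remain.

**A.** Is there a polynomial-time approximation scheme, or an algorithm with constant additive error?

**B.** Is $\mathsf{STAB}$ solvable in polynomial time for every fixed $k$?

Our reduction separates stabbing number $k$ from $k+1$. It rules out a fully polynomial approximation scheme unless P = NP, but it does not answer A. It also needs $k$ to grow logarithmically, since a staircase with load $K$ has fewer than $2^{2K+1}$ steps. A hardness proof for fixed $k$ would need another way to turn many chords around a corner.
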